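\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Dc}{\mathcal D}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Large deviations of the giant component]{Large deviations of the giant component of spherical Gaussian waves: optimal bounds and the failure of surface order}
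\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume of the giant component in the supercritical excursion sets of Gaussian fields on the sphere built from $\eta$ consecutive degrees of spherical harmonics ending at $\ell$. Upper deviations have probability $\exp(-\Theta(\ell\eta))$, and lower deviations have probability at most $\exp(-c\sqrt{\ell\eta})$. For random spherical harmonics this replaces the concentration bound $\exp(-c\sqrt{\log\ell})$ of Muirhead and Wigman by $\exp(-c\sqrt\ell)$. For non-monochromatic ensembles it gives the exact order of both deviations.

We also prove that in every monochromatic ensemble lower deviations are more likely than the surface order $\exp(-c\ell)$ suggested by Bernoulli percolation. In the plane, subcritical crossings at scale $R$ for the random plane wave have probability between $\exp(-CR^{3/4}\log R)$ and $\exp(-c\sqrt R)$. This answers negatively a question of Muirhead, Rivera and Vanneuville.
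\end{abstract}
\maketitle

\section{Introduction}

\subsection{The giant component in random spherical harmonics and band-limited ensembles}

Let $(T_n)_{n\ge0}$ be independent \emph{random spherical harmonics}: $T_n$ is the centred Gaussian field on the unit sphere $\Sc^2$ with covariance $P_n(\langle x,y\rangle)$, where $P_n$ is the Legendre polynomial. Given integers $\ell\ge1$ and $\eta=\eta(\ell)\in[1,\ell+1]$, we consider the unit-variance field
\begin{equation}\label{e:f}
f=f_\ell=\frac1{\sqrt N}\sum_{n=\ell-\eta+1}^{\ell}\sqrt{2n+1}\;T_n,\qquad N=\eta(2\ell+2-\eta)\asymp\ell\eta .
\end{equation}
We assume only that $\eta/\ell\to1-\alpha$ for some $\alpha\in[0,1]$, and call the ensemble \emph{monochromatic} if $\alpha=1$. This includes the random spherical harmonics ($\eta=1$) and all the band-limited ensembles of \cite{MW} ($\eta=\ell+1-\lfloor\alpha\ell\rfloor$, or $\eta=\lfloor\ell^\beta\rfloor+1$ with $0<\beta<1$). Set
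\[
L=\frac{\ell+1}{\eta}\ge 1,\qquad \Psi(r)=\max\big\{\sqrt r,\;r/\sqrt L\big\}.
\]

At the scale $1/\ell$, the field $f$ converges to the stationary Gaussian field $F_\alpha$ on $\R^2$ whose spectral measure is uniform on $\{\alpha\le|k|\le1\}$. For $\alpha=1$ this is the \emph{random plane wave}. Let $\varphi(t)=\varphi(\alpha,t)$ be the probability that the origin lies in an unbounded component of $\{F_\alpha\le t\}$. Write $\Uc(t)=\{f\le t\}$, and let $\Vc(t)$ be its component of largest diameter.

Muirhead and Wigman \cite{MW} proved that, for $t>0$, $\Vc(t)$ is a unique giant component whose area is close to $4\pi\varphi(t)$. For Kostlan's ensemble they found the optimal rates of concentration, which are those of Bernoulli percolation: volume order for upper deviations and surface order for lower deviations. For the fields \eqref{e:f} these orders would be $e^{-c\ell^2}$ and $e^{-c\ell}$, and the bounds of \cite{MW} are weaker. This leaves the question:

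\smallskip
\emph{How unlikely are deviations of $\area(\Vc(t))$, and are lower deviations of surface order?}
\smallskip

In the following statements $\ell$ is sufficiently large, and the constants $c,C>0$ may depend on $t$, $\eps$ and the ensemble.

\begin{theorem}[Giant component]\label{t:giant}
Let $t>0$.
\begin{enumerate}[i.]
\item \textbf{Volume concentration and uniqueness.} Let $\eps>0$. With probability at least $1-\exp(-c\sqrt{\ell\eta})$,
\[ |\area(\Vc(t))-4\pi\varphi(t)|<\eps \]
and every other component of $\Uc(t)$ has diameter at most $\eps$.
\item \textbf{Ubiquity and local uniqueness.} Let $1\le r\le\pi\ell$. With probability at least $1-C\ell^2e^{-c\Psi(r)}$, the following holds for all caps $\Dc$ of all radii $r'\in[r/\ell,\pi]$: exactly one component of $\Uc(t)\cap\Dc$ has diameter greater than $r'/100$, and it lies in $\Vc(t)$.
\end{enumerate}
\end{theorem}

Thus the giant is ubiquitous above the scale $C(\log\ell)^2/\ell$ in all cases, and above $C\log\ell/\ell$ if $\alpha<1$. In \cite{MW} this scale is $\ell^{-1+\delta}$ for $\alpha<1$ and $\ell^{-\beta+\delta}$ for $\eta\sim\ell^\beta$, with $\delta>0$ arbitrary, and no ubiquity is claimed for $\eta=1$.

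For upper deviations we determine the exact order, for every window.

\begin{theorem}[Upper deviations]\label{t:upper}
For every $t\in\R$ and $\eps>0$,
\[ \Pb\big(\area(\Vc(t))>4\pi\varphi(t)+\eps\big)\le e^{-c\ell\eta}. \]
If $t>0$ and $\eps<4\pi(1-\varphi(t))$, this probability is at least $e^{-C\ell\eta}$.
\end{theorem}

If $\alpha<1$, Theorem \ref{t:giant} is of surface order. It was suggested in \cite{MW}, after Theorem 1.4 there, that surface order may persist in the monochromatic regime. It does not.

\begin{theorem}[Failure of surface order]\label{t:fail}
For $t>0$ and $0<\eps<2\pi\varphi(t)$,
\[ \Pb\big(\area(\Vc(t))<4\pi\varphi(t)-\eps\big)\ge\exp\Big(-C\big(\ell^{5/6}+\ell^{3/4}\eta^{1/4}\big)\log(1+L)\Big). \]
Consequently this probability is $e^{-\Theta(\ell)}$ if $\alpha<1$, and $e^{-o(\ell)}$ if $\alpha=1$.
\end{theorem}

The table compares the resulting orders of $-\log\Pb$, for $t>0$ and small $\eps$, with the lower bounds in \cite[Theorems 1.4--1.6]{MW}.
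\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{upper deviations}&\multicolumn{2}{c}{lower deviations}\\
 &\cite{MW}&here&\cite{MW}&here\\ \hline
$\alpha<1$&$\ell^{4/3}$&$\asymp\ell^2$&$\ell^{1-\delta}$&$\asymp\ell$\\
$\eta\sim\ell^\beta$&$\ell^{4\beta/3}$&$\asymp\ell^{1+\beta}$&$\ell^{\beta-\delta}$&between $\ell^{(1+\beta)/2}$ and $\ell^{\max\{5/6,(3+\beta)/4\}}\log\ell$\\
$\eta=1$&$\sqrt{\log\ell}$&$\asymp\ell$&$\sqrt{\log\ell}$&between $\ell^{1/2}$ and $\ell^{5/6}\log\ell$
\end{tabular}
\end{center}

\subsection{Subcritical crossings for random plane waves}

Let $\mathrm{Cross}_\alpha(t,R)$ be the event that $\{F_\alpha\ge t\}$ contains a left-right crossing of $[0,R]^2$. Muirhead, Rivera and Vanneuville \cite{MRV} proved that for $t>0$ this event has probability at most $C\exp(-c\sqrt{\log R})$. They expected exponential decay for the random plane wave, and posed this as a question.

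\begin{theorem}[Subcritical crossings]\label{t:plane}
Let $t>0$ and let $R$ be sufficiently large.
\begin{enumerate}[i.]
\item If $\alpha<1$, then $\Pb(\mathrm{Cross}_\alpha(t,R))\le e^{-cR}$.
\item For the random plane wave,
\[ \exp\big(-CR^{3/4}\log R\big)\le\Pb(\mathrm{Cross}_1(t,R))\le\exp\big(-c\sqrt R\big). \]
\end{enumerate}
\end{theorem}

The best earlier upper bounds that we know of are $\exp(-cR^{1-\delta})$ for $\alpha<1$, and $R^{-1/2}(\log R)^{2+\delta}$ for $\alpha=1$; see \cite{Mu,MW}.

\subsection{Discussion}

\subsubsection{Earlier work}
Nazarov and Sodin \cite{NS} obtained exponential concentration for the number of nodal domains of $T_\ell$ from Gaussian isoperimetry and the stability of typical configurations under perturbations of small $L^2$ norm. Our proof of Theorem \ref{t:upper} is a direct application of their method. The order $\ell\eta$ also appears in the recent work \cite{MW2}, for deviations of the total area of the excursion set.

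Lower deviations depend on the field along curves, where the $L^2$ norm gives too little control. Here we use a capacity-type estimate. Muirhead and Severo \cite{MS} showed that capacity governs subcritical connections for fields with regularly varying covariance, a class that excludes the oscillating kernels considered here. Isoperimetry was used for sprinkled decoupling in \cite{Mu}. Our passage times are of the type studied in \cite{GT,AP}.

The construction behind Theorem \ref{t:fail} was suggested by the `Venetian blind' sets of geometric measure theory \cite[Chapter 6]{Fa}, with Knapp-type wave packets in place of thin rectangles.

\subsubsection{What remains open}
We do not determine the exact order of lower deviations in the monochromatic regime, nor the exponent between $1/2$ and $3/4$ in Theorem \ref{t:plane}(ii). Our construction makes waves in two transversal directions large on a one-dimensional set at small cost. This resembles the broad weighted $L^2$ problem for the Fourier extension operator, whose sharp exponent is also open \cite{Wu,ZZ}; we make no formal claim linking the two. Theorem \ref{t:upper} includes $t=0$, but we do not prove that $\varphi(0)=0$.

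\subsection{Overview of the paper}
Section \ref{s:pre} lists the results that we import and outlines the argument. Section \ref{s:pass} studies passage times under perturbations of the field. In section \ref{s:lu} we deduce local uniqueness and the upper bounds of Theorem \ref{t:plane}. Section \ref{s:vol} completes the proofs of Theorems \ref{t:giant} and \ref{t:upper}. Section \ref{s:bar} proves Theorem \ref{t:fail} and the lower bound of Theorem \ref{t:plane}.

\section{Preliminaries and outline of the proof}\label{s:pre}

\subsection{Preliminaries}
We write $d$ for the spherical distance, $\sigma$ for the area normalised to have total mass one, $\Dc_r(x)$ for the closed cap of radius $r$, and $\Bb_r$ for the closed disc of radius $r$ about $0\in\R^2$. A set \emph{joins} $A$ to $B$ if one of its components meets both. We often use that $\Psi$ is increasing and that $\Psi(\lambda r)\le\lambda\Psi(r)$ for $\lambda\ge1$.

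\subsubsection{The local scaling limit}
Our only inputs from percolation theory are the following qualitative facts.

\begin{proposition}\label{p:input}
\begin{enumerate}[i.]
\item For $x\in\Sc^2$, $f(\exp_x(\cdot/\ell))$ converges in law to $F_\alpha$, locally uniformly.
\item For $s>0$, the probability that $\{F_\alpha\ge s\}\cap\Bb_{4r}$ joins $\Bb_r$ to $\partial\Bb_{4r}$ tends to $0$ as $r\to\infty$.
\item On $(0,\infty)$ the function $\varphi$ is continuous and takes values in $(0,1)$. Moreover $\varphi(t)\to1$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

Item (i) is \cite[Proposition 2.2 and Examples 2.3]{MW}. It holds for every window, since $P_n(\cos(r/\ell))-J_0(nr/\ell)\to0$ uniformly for $n\le\ell$ and bounded $r$, and the rescaled derivatives of $f$ have bounded variance. Item (ii) is due to \cite{MRV}; see \cite[Proposition 2.4]{MW}. Item (iii) is \cite[Theorem 1.4 and Proposition 1.7]{MW}.

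Let $\vartheta_r(s)$ be the probability that $\{F_\alpha\le s\}\cap\Bb_r$ joins $0$ to $\partial\Bb_r$. For $g\in C(\Sc^2)$, let $Z_{s,r}(g)$ be the set of $y$ such that $\{g\le s\}\cap\Dc_{r/\ell}(y)$ joins $y$ to $\partial\Dc_{r/\ell}(y)$. The event defining $\vartheta_r(s)$ is closed in $C(\Bb_r)$, and its interior contains the same event at any level $s'<s$. Hence
\begin{equation}\label{e:arm}
\varphi(s')\le\liminf_{\ell\to\infty}\Pb(y\in Z_{s,r}(f))\le\limsup_{\ell\to\infty}\Pb(y\in Z_{s,r}(f))\le\vartheta_r(s).
\end{equation}
By compactness, $\inf_{r>0,\,s>t}\vartheta_r(s)=\varphi(t)$ for every $t\in\R$.

\subsubsection{Gaussian inequalities}
Let $H$ be the space of real linear combinations of spherical harmonics with degrees in $[\ell-\eta+1,\ell]$, normed by
\[ \|h\|_H^2=\frac N{4\pi}\|h\|_{L^2(\Sc^2)}^2 . \]
Then $f$ is a standard Gaussian vector in the $N$-dimensional space $H$, and its covariance $K$ is the reproducing kernel of $H$. We use three standard facts.
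\begin{enumerate}
\item[(G1)] If $\Pb(f\in A)\ge p$, then $\Pb(\operatorname{dist}_H(f,A)\ge u)\le p^{-1}e^{-u^2/4}$ \cite{Ma}.
\item[(G2)] If $A=-A$ and $h\in H$, then $\Pb(f\in h+A)\ge e^{-\|h\|_H^2/2}\Pb(f\in A)$. This is the Cameron--Martin formula together with Jensen's inequality, and it also holds for $F_1$ with its Cameron--Martin norm.
\item[(G3)] If the sets $A_i$ are closed, convex and symmetric, then $\Pb(f\in\bigcap_iA_i)\ge\prod_i\Pb(f\in A_i)$ \cite{Ro}.
\end{enumerate}

\subsubsection{Estimates for spherical harmonics}
If $0<\theta=d(x,y)\le\pi/2$, then
\begin{equation}\label{e:cov}
|K(x,y)|\le C\min\big\{(\ell\theta)^{-1/2},\;L(\ell\theta)^{-3/2}\big\}
\end{equation}
with $C$ absolute; compare \cite[Lemma 3.3]{MW}. Indeed $K=N^{-1}\sum_n(2n+1)P_n(\cos\theta)$, and $|P_n(\cos\theta)|\le C((n+1)\theta)^{-1/2}$ gives the first bound. The second follows from $\sum_{n\le k}(2n+1)P_n=(k+1)P_k^{(1,0)}$ and $|P_k^{(1,0)}(\cos\theta)|\le C(k+1)^{-1/2}\theta^{-3/2}$ \cite[(4.5.3) and Theorem 7.32.2]{Sz}.

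For fixed $r\ge 1$, interior elliptic regularity and Sobolev embedding bound $\sup_{\Dc_{r/\ell}(y)}h^2$ by $C_r\ell^2\int_{\Dc_{2r/\ell}(y)}(h^2+\ell^{-4}|\Delta h|^2)$. Integrating in $y$ gives
\begin{equation}\label{e:sup}
\int_{\Sc^2}\sup_{\Dc_{r/\ell}(y)}h^2\,d\sigma(y)\le C_r\|h\|_{L^2}^2,\qquad h\in H.
\end{equation}
In particular $\E\sup_{\Dc_{1/\ell}(y)}f^2\le C$, by isotropy.

\subsubsection{Planar duality}
\begin{lemma}\label{l:top}
Let $\Dc$ be a closed cap or the whole sphere, let $E\subseteq\Dc$ be compact, and let $A_1,A_2\subseteq\Dc$ be disjoint non-empty compact connected sets. Suppose that $E$ does not join $A_1$ to $A_2$. Then there is a non-empty compact connected $\Gamma\subseteq\Dc\setminus E$ such that, for each $z\in\Gamma$, one of $A_1,A_2$ lies in $\Dc_{\diam\Gamma}(z)$.
\end{lemma}
\begin{proof}
Since no component of the compact set $E$ meets both $A_1$ and $A_2$, we can write $E\cup A_1\cup A_2$ as a disjoint union of compact sets $E_1\supseteq A_1$ and $E_2\supseteq A_2$. The closed set $\{y\in\Dc:d(y,E_1)=d(y,E_2)\}$ avoids $E$ and separates $A_1$ from $A_2$ in $\Dc$. By the Phragm\'en--Brouwer property of the disc and the sphere \cite[Chapter II]{Wi}, so does one of its components $\Gamma$. The set $\Dc\setminus\Dc_{\diam\Gamma}(z)$ is connected or empty and avoids $\Gamma$, so it cannot meet both $A_1$ and $A_2$.
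\end{proof}

\subsection{Outline of the proof}
Measure distances in units of $1/\ell$. There are three steps.
\begin{enumerate}[1.]
\item \textbf{Small perturbations are large only on small sets.} By (G1), outside an event of probability about $e^{-c\Psi(m)}$ we have $f=g+h$ with $g$ typical and $\|h\|_H^2\le c\Psi(m)$. We show that $\{|h|\ge\eps\}$ is then covered by balls of total radius $m$.
\item \textbf{Typical configurations resist such perturbations.} Let travel be free inside the large components of $\{g>s\}$. Passage times typically grow linearly, and adding $h$ reduces them by $O(m)$, after a small change of level. The two statements are proved together by induction on scales. They control both the diameters of the components of $\{f>t\}$ and the area that these components enclose.
\item \textbf{A cheap barrier.} The wave $\frac32\cos x$ is positive on the vertical lines $x\in2\pi\Z$, and on a thin horizontal strip it has small norm. Where two further waves at angles $\pm\pi/3$ are both present, consecutive lines become connected. One such connection for each pair of lines is enough. Two sparse families of beams provide it, at total cost much smaller than the length of the strip. We then apply (G2).
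\end{enumerate}

\section{Perturbations and passage times}\label{s:pass}

Given $\rho\ge1$, let $\dd=(\ell/\rho)\,d$. Let $B_r(x)$ be the closed $\dd$-ball, and $\partial B_r(x)=\{\dd(x,\cdot)=r\}$. In this section lengths and diameters refer to $\dd$. Fix a maximal $1$-separated set $\mathcal Z\subseteq\Sc^2$. It has at most $Cr^2$ points in any ball of radius $r\ge1$. A \emph{cover} of a set is a finite family of balls $B_{r_i}(z_i)$, with $r_i\ge1$, whose union contains it. Its \emph{size} is $\sum_ir_i$.

For $g\in C(\Sc^2)$, let $W_s(g)$ be the union of the components of $\{g>s\}$ of diameter greater than $1$. This is an open set. The \emph{cost} of a rectifiable path is the length it travels outside $W_s(g)$. For $r\ge2$, the \emph{passage time} $\tau_s(g;x,r)$ is the infimum of the costs of paths from $B_1(x)$ to $\partial B_r(x)$, with $\inf\emptyset=\infty$. It is non-decreasing in $s$. The aim of the section is the following estimate.

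\begin{proposition}[Linear growth of passage times]\label{p:pass}
For every $s>0$ there are $\rho\ge1$ and $c,C>0$ such that, for all large $\ell$, all $x$ and all $r\ge2$,
\[ \Pb\big(\tau_s(f;x,r)<r/4\big)\le Ce^{-c\Psi(r)}. \]
\end{proposition}

\subsection{Covering the set where a perturbation is large}

\begin{lemma}\label{l:cover}
There is an absolute constant $C$ such that, for all $\rho\ge1$, $h\in H$ and $\eps>0$, the set $\{|h|\ge\eps\}$ has a cover of size $m$ with $\Psi(m)\le C\|h\|_H^2/\eps^2$.
\end{lemma}
\begin{proof}
Split the sphere into a bounded number of pieces of spherical diameter at most $\pi/2$. It suffices to cover the part $E$ of $\{|h|\ge\eps\}$ in one piece, and we may assume $E\ne\emptyset$. As in the discrete form of Frostman's lemma, choose $X\subseteq E$ of maximal cardinality $n$ subject to
\begin{equation}\label{e:KT}
|X\cap B_u(z)|\le u\qquad\text{for all }z\in\Sc^2,\ u\ge1 .
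\end{equation}
By maximality, each point of $E\setminus X$ lies in a ball $B_u(z)$ with $u\ge1$ and $|X\cap B_u(z)|>u-1$. Such a ball contains at least $\lfloor u\rfloor\ge u/2$ points of $X$. Each point of $X$ lies in such a ball too, with $u=1$. By the Vitali covering lemma, $E$ is covered by the five-fold dilates of a disjoint subfamily of these balls. This cover has size at most $10n$.

Fix $y\in X$ and list $X$ by increasing distance from $y$. By \eqref{e:KT}, the $j$-th point is at distance at least $j$, for $j\ge2$. So \eqref{e:cov} and $\rho\ge1$ give
\[ \sum_{y'\in X}|K(y,y')|\le1+C\sum_{j=2}^n\min\{j^{-1/2},Lj^{-3/2}\}\le C\min\{n,L\}^{1/2}=\frac{Cn}{\Psi(n)} . \]
With suitable signs,
\[ \eps n\le\Big\langle h,\sum_{y\in X}\pm K(y,\cdot)\Big\rangle_H\le\|h\|_H\Big(\frac{Cn^2}{\Psi(n)}\Big)^{1/2}. \]
Hence $\Psi(n)\le C\|h\|_H^2/\eps^2$.
\end{proof}

Combining Lemma \ref{l:cover} with (G1) gives the following.

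\begin{corollary}\label{c:dec}
There is an absolute constant $c_0>0$ with the following property. Let $\Pb(f\in A)\ge p$ and $\eps,m>0$. Outside an event of probability at most $p^{-1}\exp(-c_0\eps^2\Psi(m))$, we have $f=g+h$, where $g\in A$ and $\{|h|\ge\eps\}$ has a cover of size at most $m$.
\end{corollary}

\subsection{Stability and growth of passage times}

\begin{lemma}\label{l:stab}
Let $g,h\in C(\Sc^2)$, and let $\{B_{r_i}(z_i)\}$ be a cover of $\{|h|\ge\eps\}$. Then
\[ \tau_{s+\eps}(g+h;x,r)\ge\tau_s(g;x,r)-6\sum_{i\in I}r_i,\qquad I=\{i:B_{3r_i}(z_i)\cap B_r(x)\ne\emptyset\}. \]
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{e:W}
W_{s+\eps}(g+h)\subseteq W_s(g)\cup\bigcup_iB_{3r_i}(z_i).
\end{equation}
Let $y\in W_{s+\eps}(g+h)$ lie in none of these balls, so that $|h|<\eps$ on $B_2(y)$. The component of $y$ in $\{g+h>s+\eps\}$ either lies in $B_2(y)$, or contains a path in $B_2(y)$ from $y$ to $\partial B_2(y)$. In both cases $y$ belongs to a connected subset of $\{g>s\}$ of diameter greater than $1$. This proves \eqref{e:W}.

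Let $u(y)$ be the infimum of the costs, for $g$ at level $s$, of paths from $B_1(x)$ to $y$. The function $u$ is $1$-Lipschitz and constant on each component of $W_s(g)$. Hence $u(W_s(g))$ is countable. Let $\gamma$ be a rectifiable path from $B_1(x)$, stopped when it first reaches $\partial B_r(x)$. By continuity of $u$ and \eqref{e:W},
\[ [0,\tau_s(g;x,r)]\subseteq u(\gamma)\subseteq u\big(\gamma\setminus W_{s+\eps}(g+h)\big)\cup u(W_s(g))\cup\bigcup_{i\in I}u(B_{3r_i}(z_i)). \]
The Lebesgue measure of the right-hand side is at most the cost of $\gamma$ for $g+h$ at level $s+\eps$, plus $6\sum_{i\in I}r_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pass}]
Let $R_0$ be large, and define
\[ R_{n+1}=R_n^2,\qquad s_{n+1}=s_n+R_n^{-1/8},\qquad\delta_{n+1}=\delta_n-9/R_n, \]
with $s_0=s/4$ and $\delta_0=3/4$. If $R_0$ is large in terms of $s$, then $s_n\le s/2$ and $\delta_n\ge1/2$ for all $n$. We prove by induction that, for all $x$,
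\begin{equation}\label{e:ind}
\Pb\big(\tau_{s_n}(f;x,R_n)<\delta_nR_n\big)\le R_n^{-10}.
\end{equation}

\textbf{Base case.} If $W_{s_0}(f)$ avoids $B_{R_0}(x)$, the passage time is at least $R_0-1\ge\delta_0R_0$. Otherwise, $\{f\ge s_0\}$ crosses from $B_{1/10}(z)$ to $\partial B_{4/10}(z)$ for one of $CR_0^2$ fixed points $z$. In the local limit these balls become $\Bb_{\rho/10}$ and $\Bb_{4\rho/10}$, and the crossing event is closed. By Proposition \ref{p:input}(i)--(ii), we can choose $\rho$ so that \eqref{e:ind} holds for $n=0$ and all large $\ell$. Fix this $\rho$. The remaining steps put no further condition on $\ell$.

\textbf{Inductive step.} Assume \eqref{e:ind}, and let $R_n^2\le R\le R_n^4$. With probability at least $1-CR_n^{-2}\ge1/2$, we have $\tau_{s_n}(f;z,R_n)\ge\delta_nR_n$ for all $z\in\mathcal Z\cap B_{R+1}(x)$. Consider a path from $B_1(x)$ to $\partial B_R(x)$. Choose $z\in\mathcal Z$ within distance $1$ of its starting point, follow the path until it reaches $\partial B_{R_n}(z)$, and repeat from there. Each piece moves a distance at most $R_n+1$, so we obtain at least $\lfloor(R-1)/(R_n+1)\rfloor$ pieces. On the above event, therefore,
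\[ \tau_{s_n}(f;x,R)\ge\delta_nR_n\Big(\frac{R-1}{R_n+1}-1\Big)\ge\Big(\delta_n-\frac3{R_n}\Big)R. \]
Corollary \ref{c:dec} and Lemma \ref{l:stab} now give, for all $\eps,m>0$,
\begin{equation}\label{e:step}
\Pb\Big(\tau_{s_n+\eps}(f;x,R)<\big(\delta_n-3/R_n\big)R-6m\Big)\le2e^{-c_0\eps^2\Psi(m)}.
\end{equation}
Take $R=R_n^2$, $m=R_n$ and $\eps=R_n^{-1/8}$. The right-hand side is at most $2\exp(-c_0R_n^{1/4})\le R_{n+1}^{-10}$ if $R_0$ is large. This is \eqref{e:ind} for $n+1$.

\textbf{Conclusion.} Every $r\ge R_0^2$ lies in some interval $[R_n^2,R_n^4]$. Apply \eqref{e:step} with $R=r$, $m=r/24$ and $\eps=s/2$, noting that $\delta_n-3/R_n\ge1/2$. Smaller $r$ are absorbed into $C$.
\end{proof}

\section{Local uniqueness}\label{s:lu}

\begin{proposition}\label{p:diam}
Let $t>0$. For all large $\ell$, all $x$ and all $r>0$, the probability that $\Dc_{1/\ell}(x)$ meets a component of $\{f>t\}$ of spherical diameter at least $r/\ell$ is at most $Ce^{-c\Psi(r)}$.
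\end{proposition}
\begin{proof}
Take $\rho$ from Proposition \ref{p:pass} with $s=t$. We may assume $r\ge6\rho$. Such a component lies in $W_t(f)$, meets $B_1(x)$, and is not contained in $B_{r/(3\rho)}(x)$. It is open and connected, so $\tau_t(f;x,r/(3\rho))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:giant}(ii)]
Let $\Delta=r/(400\ell)$. By Proposition \ref{p:diam} and the union bound, with probability at least $1-C\ell^2e^{-c\Psi(r)}$ all components of $\{f>t\}$ have diameter at most $\Delta$. Assume this, let $\Dc$ be a cap of radius $r'\in[400\Delta,\pi]$, and put $E=\Uc(t)\cap\Dc$.

By Lemma \ref{l:top}, $E$ joins any two disjoint compact connected subsets of $\Dc$ of diameter greater than $2\Delta$. Hence at most one component of $E$ has diameter greater than $2\Delta$. Applying the same fact to two caps of radius $2\Delta$ in $\Dc$ at distance at least $r'/2$, we see that one component has diameter at least $r'/2$. Taking $\Dc=\Sc^2$ shows that
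\begin{equation}\label{e:uniq}
\text{$\Vc(t)$ is the only component of $\Uc(t)$ of diameter greater than $2\Delta$.}
\end{equation}
In particular $\Vc(t)$ contains the large component of $\Uc(t)\cap\Dc$ for every $\Dc$ as above.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t:plane}]
The event that $\{F_\alpha>t/2\}$ contains a path from $\Bb_1$ to $\partial\Bb_{R/2}$ is open. Apply Proposition \ref{p:diam} at level $t/2$ to an ensemble with limit $F_\alpha$, and let $\ell\to\infty$. The event then has probability at most $Ce^{-c\sqrt R}$ in all cases. If $\alpha<1$, then $L$ is bounded and the probability is at most $Ce^{-cR}$. Finally, $\mathrm{Cross}_\alpha(t,R)$ implies one of $O(R)$ translates of this event.
\end{proof}

\section{Volume concentration: Proof of Theorems \ref{t:giant} and \ref{t:upper}}\label{s:vol}

The two tails are controlled by the following statements.

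\begin{proposition}\label{p:up}
Let $t\in\R$ and $\eps>0$, and let $S=S_\ell\subseteq\Sc^2$ be a Borel set. With probability at least $1-e^{-c\ell\eta}$, every component $\mathcal C$ of $\Uc(t)$ satisfies $\sigma(\mathcal C\cap S)\le\varphi(t)\sigma(S)+\eps$.
\end{proposition}

\begin{proposition}\label{p:low}
Let $t,\eps>0$. With probability at least $1-e^{-c\sqrt{\ell\eta}}$, some component $\mathcal C$ of $\Uc(t)$ satisfies $\sigma(\mathcal C)\ge\varphi(t)-5\eps$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:giant}(i) and \ref{t:upper} assuming Propositions \ref{p:up} and \ref{p:low}]
For any fixed small $\Delta>0$, \eqref{e:uniq} fails with probability at most $C\ell^2e^{-c\Psi(400\Delta\ell)}\le e^{-c'\sqrt{\ell\eta}}$. If $\eps$ and $\Delta$ are small, the component in Proposition \ref{p:low} has diameter greater than $2\Delta$, so it is $\Vc(t)$. Together with Proposition \ref{p:up} for $S=\Sc^2$, this proves Theorem \ref{t:giant}(i) and the upper bound in Theorem \ref{t:upper}.

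For the lower bound, choose $\lambda\in(0,1)$ with $4\pi\varphi(t/\lambda)>4\pi\varphi(t)+\eps$. Let $A\subseteq H$ be the event that $\area(\Vc(t/\lambda))>4\pi\varphi(t)+\eps$. By Theorem \ref{t:giant}(i), $\Pb(f\in A)\ge1/2$. On $\{f\in\lambda A\}$ the required deviation occurs at level $t$. Since the Gaussian density is radially decreasing, $\Pb(f\in\lambda A)\ge\lambda^N\Pb(f\in A)\ge e^{-C\ell\eta}$.
\end{proof}

\subsection{Upper deviations}

\begin{proof}[Proof of Proposition \ref{p:up}]
Assume $\eps\le1$. Choose $r\ge1$ and $s>t$ with $\vartheta_r(s)<\varphi(t)+\eps/4$. By \eqref{e:arm} and Markov's inequality, the set
\[ A=\big\{g\in H:\sigma(Z_{s,r}(g)\cap S)\le\varphi(t)\sigma(S)+\eps/2\big\} \]
has probability at least $\eps/6$. By (G1), outside an event of probability $6\eps^{-1}e^{-\delta N/4}$ we have $f=g+h$ with $g\in A$ and $\|h\|_{L^2}^2\le4\pi\delta$. Then
\[ Z_{t,r}(f)\subseteq Z_{s,r}(g)\cup\Big\{y:\sup_{\Dc_{r/\ell}(y)}|h|>s-t\Big\}. \]
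By \eqref{e:sup}, the last set has measure at most $\eps/2$ if $\delta$ is small. A component of $\Uc(t)$ either lies in $Z_{t,r}(f)$ or has diameter at most $2r/\ell$, and the result follows.
\end{proof}

\subsection{Lower deviations}

\begin{proof}[Proof of Proposition \ref{p:low}]
We may assume $5\eps<\varphi(t)$. Choose $0<s'<s<t$ with $\varphi(s')>\varphi(t)-\eps$. Take $\rho$ from Proposition \ref{p:pass} at level $s$, and use the metric $\dd$ and the notation of section \ref{s:pass}.

\textbf{Good points.} Let $r_*$ be a large integer. Call $y$ \emph{good for $g$} if:
\begin{enumerate}[(a)]
\item $\{g\le s\}\cap B_{10r_*}(y)$ joins $y$ to $\partial B_{10r_*}(y)$;
\item $\tau_s(g;z,r)\ge r/4$ for all integers $r\ge r_*$ and all $z\in\mathcal Z\cap B_{6r}(y)$.
\end{enumerate}
For $g=f$, condition (b) fails with probability at most $\sum_{r\ge r_*}Cr^2e^{-c\sqrt r}$. Fix $r_*$ so that this is at most $\eps$. By \eqref{e:arm}, each $y$ is then good for $f$ with probability at least $\varphi(t)-3\eps$. Hence the set $A$ of those $g$ whose good points have measure at least $\varphi(t)-4\eps$ satisfies $\Pb(f\in A)\ge\eps$.

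Let $\delta>0$ be small and put $m=\delta\ell/\rho$. By Corollary \ref{c:dec}, outside an event of probability $e^{-c\sqrt{\ell\eta}}$ we have $f=g+h$, where $g\in A$ and $\{|h|\ge t-s\}$ has a cover $\{B_{r_i}(z_i)\}$ of size at most $m$. From now on the argument is deterministic.

\textbf{Spoilt points.} Let $\nu$ be the measure with mass $r_i$ at $z_i$, and let $M=\max\{336,10r_*+2\}$. Call $y$ \emph{spoilt} if $\nu(B_u(y))\ge u/M$ for some $u>0$. By the Vitali covering lemma, the spoilt points are covered by balls of total radius at most $5Mm$, that is, by caps of total spherical radius at most $5M\delta$. Choose $\delta$ so that their measure is at most $\eps$. It remains to prove that all unspoilt good points lie in one component of $\Uc(t)$.

\textbf{Connecting the points.} If $y$ is unspoilt, taking $u=Mr_i$ shows that
\begin{equation}\label{e:far}
\dd(y,z_i)>Mr_i\qquad\text{for all }i.
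\end{equation}
So $|h|<t-s$ on $B_{10r_*}(y)$. If $y$ is also good, then by (a) it lies in a component of $\Uc(t)$ of diameter at least $10r_*$.

Suppose that two unspoilt good points lie in different components. Apply Lemma \ref{l:top} to these components, with $E=\Uc(t)$. We obtain a connected set $\Gamma\subseteq\{f>t\}$ of diameter $\Delta$, and $z'\in\Gamma$, such that the component of one of the two points, say $y$, lies in $B_\Delta(z')$. In particular $\Delta\ge5r_*$.

Put $r=\lceil\Delta/5\rceil\ge r_*$, and choose $z\in\mathcal Z\cap B_1(z')$. Then $\dd(y,z)\le6r$ and $2r<\Delta$. The component of $\{f>t\}$ containing $\Gamma$ therefore crosses from $B_1(z)$ to $\partial B_r(z)$, so $\tau_t(f;z,r)=0$. By (b) and Lemma \ref{l:stab}, the radii $r_i$ for which $B_{3r_i}(z_i)$ meets $B_r(z)$ sum to at least $r/24$. For each such $i$, \eqref{e:far} gives
\[ \dd(y,z_i)\le7r+3r_i\le7r+\tfrac12\dd(y,z_i), \]
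so $z_i\in B_{14r}(y)$. Thus $\nu(B_{14r}(y))\ge r/24\ge14r/M$. This contradicts the assumption that $y$ is unspoilt.
\end{proof}

\section{Barriers and the failure of surface order}\label{s:bar}

Put $\Lambda=\min\{(\ell+1)^{1/2},L^{3/4}\}$. Then $L^{1/2}\le\Lambda$ and $\ell\Lambda^{-1/3}\le\ell^{5/6}+\ell^{3/4}\eta^{1/4}$. Theorem \ref{t:fail} rests on a deterministic statement.

\begin{proposition}[Barrier]\label{p:bar}
For all large $\ell$ there are $h\in H$ and a closed curve $\gamma$, lying within distance $C\Lambda/\ell$ of the equator and winding once around the polar axis, such that
\[ h\ge\tfrac1{10}\ \text{ on }\gamma,\qquad\|h\|_H^2\le C\ell\Lambda^{-1/3}. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:fail} assuming Proposition \ref{p:bar}]
By \eqref{e:sup} and the Borell--TIS inequality, there is $a\le C\sqrt{\log(1+L)}$ such that $\Pb(\sup_{\Dc_{1/\ell}(x)}|f|>a)\le(1+L)^{-2}$. The curve $\gamma$ is covered by $C\ell\Lambda$ caps of radius $1/\ell$. So (G3) gives
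\[ \Pb\big(\sup_\gamma|f|\le a\big)\ge\exp(-C\ell\Lambda L^{-2})\ge\exp(-C\ell\Lambda^{-1/3}). \]
Apply (G2) to this symmetric event, with the shift $10(a+t+1)h$. We obtain
\begin{equation}\label{e:loop}
\Pb(f>t\text{ on }\gamma)\ge\exp\big(-C\ell\Lambda^{-1/3}\log(1+L)\big).
\end{equation}
On this event each component of $\Uc(t)$ lies in one of the two $C\Lambda/\ell$-neighbourhoods $S^\pm$ of the hemispheres, and $\sigma(S^\pm)=\frac12+o(1)$. Apply Proposition \ref{p:up} to $S^+$ and $S^-$, recalling that $\eps<2\pi\varphi(t)$. After we remove an event of probability $2e^{-c\ell\eta}$, every component has area less than $4\pi\varphi(t)-\eps$.

The exponent in \eqref{e:loop} is $o(\ell\eta)$, because $\eta L=\ell+1\to\infty$. So the removed event is negligible, and the stated bound follows. The last assertion follows from this bound and Theorem \ref{t:giant}(i), since $L$ is bounded if $\alpha<1$ and $L\to\infty$ if $\alpha=1$.
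\end{proof}

\subsection{A barrier in a flat strip}
Let $\kappa(\xi)=\sqrt{1-\xi^2}$. For $D>0$, put $\zeta_j=2\pi j/D$ and $\xi_j=\frac12+\zeta_j$, $j\in\Z$.

\begin{proposition}\label{p:model}
For all sufficiently large $D$ there are complex numbers $c_j$, vanishing unless $|\zeta_j|\le1/10$, with
\begin{equation}\label{e:coef}
\sum_j|c_j|^2\le CD^{-1/3},\qquad\sum_j|c_j|\le CD^{1/6},
\end{equation}
for an absolute constant $C$, such that
\[ G(x,y)=\re\sum_j2ic_j\,e^{i\xi_jx}\sin(\kappa(\xi_j)y) \]
has the following properties. On the strip $\Sigma=\R\times[10D,13D]$ we have $|G|\le3$. For every function $a$ with values in $[\frac54,\frac74]$ and every $n\in\Z$, the inequality
\[ a(y)\cos x+G(x,y)\ge\tfrac15 \]
holds on the vertical segment $\Sigma\cap\{x=2\pi n\}$, and on a segment in $\Sigma$ from $\{x=2\pi n\}$ to $\{x=2\pi(n+1)\}$.
\end{proposition}

The model for this statement is the pattern
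\[ a\cos x+\cos\Phi-\cos(x-\Phi),\qquad\Phi=\tfrac12x+\tfrac{\sqrt3}2y, \]
in which all three waves have unit frequency. It equals $a$ on the lines $x\in2\pi\Z$, and $1+(a-1)\cos x$ on the lines $\Phi\in2\pi\Z$. We confine the second wave to wide beams and the third to narrow beams. Each narrow beam is in focus where it crosses one prescribed wide beam. The function $G$ is required to be odd in $y$ because of the parity of spherical harmonics.

\begin{proof}
\textbf{Step 1: Coordinates and scales.} Write $\kappa(\frac12+\zeta)=\frac{\sqrt3}2-\frac\zeta{\sqrt3}+\omega(\zeta)$. Then $\omega(0)=\omega'(0)=0$ and $1\le|\omega''|\le C$ on $[-\frac1{10},\frac1{10}]$. Put $p=x-y/\sqrt3$ and $q=x+y/\sqrt3$. If
\begin{equation}\label{e:U}
U(p,y)=\sum_jc_je^{i(\zeta_jp+\omega(\zeta_j)y)},
\end{equation}
then
\begin{equation}\label{e:G}
G=\re\big(e^{i\Phi}u-e^{i(x-\Phi)}v\big),\qquad\text{where }u=U(p,y),\quad v=U(q,-y).
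\end{equation}
Let $M$ be the odd integer with $M\le D^{1/3}<M+2$. Set $P=D/M\asymp M^2$ and $w=QM$, where $Q$ is a large constant. Until $Q$ is fixed at the end of Step 4, implied constants do not depend on $Q$, and $D$ is large in terms of $Q$.

\textbf{Step 2: Beams.} Fix a smooth $b_0:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Let $b(p)=\sum_{n\in\Z}b_0((p-nD)/P)$, with Fourier series $\sum_j\hat b_je^{i\zeta_jp}$. Then $\sum_j|\hat b_j|\zeta_j^2\le CP^{-2}$. The \emph{wide beams} are given by
\[ \tilde b(p,y)=\sum_{|\zeta_j|\le1/w}\hat b_je^{i(\zeta_jp+\omega(\zeta_j)y)} . \]
For $|y|\le13D$ they satisfy
\begin{equation}\label{e:wide}
|\tilde b(p,y)-b(p)|\le C(|y|+w^2)P^{-2}\le C/Q .
\end{equation}

Let $\chi$ be the convolution square of a smooth even probability density supported in $[-\frac12,\frac12]$. Then $\psi(p)=\int\chi(\lambda)e^{i\lambda p}d\lambda$ takes values in $[0,1]$, and $\psi(0)=1$. A \emph{narrow beam} is a translate of
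\[ \mathsf e(p,y)=\int\chi(\lambda)\exp\big(i\lambda p/w+i\omega(\lambda/w)y\big)\,d\lambda . \]
We have $|\mathsf e|\le1$ and, for $|y|\le26D$,
\begin{align}
|\mathsf e(p,y)-\psi(p/w)|&\le C|y|/w^2,\label{e:e1}\\
|\mathsf e(p,y)|&\le Cw|y|^{-1/2},\label{e:e2}\\
|\mathsf e(p,y)|&\le C(w+|y|/w)^2p^{-2}\le CQ^{-2}P^2p^{-2}.\label{e:e3}
\end{align}
The first bound uses $|\omega(\zeta)|\le C\zeta^2$. The second is van der Corput's lemma \cite[Chapter VIII]{St}. For the third, integrate $e^{i\lambda p/w}$ by parts twice, and use $D/w=P/Q$. We note that $P/w^2\le C/Q^2$ and $w/\sqrt D\le1/Q$.

\textbf{Step 3: Placing the narrow beams.} Write $k\in\Z$ as $k=k'M+k''$ with $0\le k''<M$. The \emph{focus} of the $k$-th narrow beam is the point with coordinates
\[ p_k=(k'-6)D,\qquad q_k=(k'+6)D+2k''P, \]
that is,
\[ x_k=kP,\qquad y_k=\sqrt3\,(6D+k''P)\in[10.3D,\,12.2D]. \]
Because $M$ is odd, $k\mapsto q_k$ is a bijection from $\Z$ to $P\Z$. Define
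\[ U(p,y)=\tilde b(p,y)+\sum_{k\in\Z}\big(1-b(q_k)\big)\,\mathsf e(p-q_k,\,y+y_k). \]
Replacing $k$ by $k+M$ adds $D$ to $q_k$ and does not change $y_k$. So $U$ is $D$-periodic in $p$. By Poisson summation it has the form \eqref{e:U}, with $c_j=0$ unless $|\zeta_j|\le1/w$.

\textbf{Step 4: Positivity.} Let $(x,y)\in\Sigma$. In either of the sums defining $u$ and $v$, the narrow beams other than the nearest one contribute $O(Q^{-2})$ in total, by \eqref{e:e3}. In $u$ the nearest one contributes $O(1/Q)$, by \eqref{e:e2} and $y+y_k\ge20D$. With \eqref{e:wide} this gives
\begin{equation}\label{e:u}
u=b(p)+O(1/Q).
\end{equation}
For $v$, choose $k$ with $|q-q_k|\le P/2$, and put $\mathsf e_*=\mathsf e(q-q_k,y_k-y)$. By \eqref{e:e3},
\[ |b(q)-b(q_k)|\,|\mathsf e_*|\le\frac{C|q-q_k|}P\min\Big\{1,\frac{P^2}{Q^2|q-q_k|^2}\Big\}\le\frac CQ . \]
Hence
\begin{equation}\label{e:v}
v=b(q)+(1-b(q))\,\mathsf e_*+O(1/Q).
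\end{equation}
In particular $|u|,|v|\le1+O(1/Q)$ and $|G|\le2+O(1/Q)$.

\emph{Vertical segments.} If $x\in2\pi\Z$, then $G=\re(e^{i\Phi}(u-\bar v))$. We claim that $|u-\bar v|\le1+O(1/Q)$. This is clear if $b(p)=0$. Otherwise $p$ is within $3P$ of $D\Z$. Since $p_k\in D\Z$ and
\[ y-y_k=\tfrac{\sqrt3}2\big((q-q_k)-(p-p_k)\big), \]
either $|y-y_k|\le4P$ or $|y-y_k|\ge D/2$. By \eqref{e:e1} in the first case and \eqref{e:e2} in the second, $\mathsf e_*$ is within $O(1/Q)$ of the interval $[0,1]$. By \eqref{e:u} and \eqref{e:v}, so are $u$ and $v$, which proves the claim. Thus $a\cos x+G\ge\frac14-O(1/Q)$.

\emph{Connecting segments.} Given $n$, choose $k$ with $|2\pi n-x_k|\le P/2$. The point with $x=2\pi n$ and $q=q_k$ has $|p-p_k|\le P$. Within distance $20$ of this point there is a segment of a line $\Phi\in2\pi\Z$ running from $x=2\pi n$ to $x=2\pi(n+1)$. On this segment $|p-p_k|\le2P$, $|q-q_k|\le40$ and $|y-y_k|\le2P$. So the segment lies in $\Sigma$, and on it $b(p)=1$ and, by \eqref{e:e1}, $\mathsf e_*=1+O(1/Q)$. Hence $u$ and $v$ both equal $1+O(1/Q)$, and \eqref{e:G} gives
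\[ a\cos x+G=1+(a-1)\cos x+O(1/Q)\ge\tfrac14-O(1/Q). \]
We now fix $Q$ so large that these errors are at most $1/20$.

\textbf{Step 5: The coefficients.} By Parseval's identity, $\sum_j|c_j|^2=D^{-1}\int_0^D|U(p,0)|^2dp$. The wide beams contribute at most $CP/D=C/M$. By Plancherel's theorem, the inner product in $L^2(\R)$ of $\mathsf e(\cdot-q_k,y_k)$ and $\mathsf e(\cdot-q_l,y_l)$ is
\[ 2\pi w\int\chi(\lambda)^2\exp\big(i\lambda(q_l-q_k)/w+i\omega(\lambda/w)(y_k-y_l)\big)\,d\lambda . \]
As in \eqref{e:e3}, this is at most $Cw\min\{1,P^2|q_k-q_l|^{-2}\}$ in modulus. Sum over $0\le k<M$ and $l\in\Z$. The narrow beams then contribute at most $CMw/D\le C/M$. This proves the first bound in \eqref{e:coef}. The second follows by Cauchy--Schwarz, since at most $CD/w\le CD^{2/3}$ coefficients are non-zero.
\end{proof}

\subsection{Application to the random plane wave}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:plane}(ii)]
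A function $\re\int_{\Sc^1}e^{i\langle k,\cdot\rangle}\beta(k)\,dk$ has Cameron--Martin norm at most $C\|\beta\|_{L^2(\Sc^1)}$ for $F_1$. Apply Proposition \ref{p:model} with $D=R^{3/4}$. For a small constant $\delta>0$, let $h=h'+h''$, where
\begin{align*}
h'(x,y)&=\frac32\cdot\frac D{2\delta}\int_{-\delta/D}^{\delta/D}\cos\big(\kappa(\zeta)x+\zeta y\big)\,d\zeta,\\
h''(x,y)&=\re\sum_j2ic_j\,\frac R{2\delta}\int_{\xi_j-\delta/R}^{\xi_j+\delta/R}e^{i\xi x}\sin(\kappa(\xi)y)\,d\xi .
\end{align*}
The intervals in $h''$ are disjoint. So the squared norm of $h$ is at most
\[ C_\delta\Big(D+R\sum_j|c_j|^2\Big)\le C_\delta R^{3/4}. \]
On $[0,2R]\times[10D,13D]$, using \eqref{e:coef},
\[ h'=\tfrac32\cos x+O(\delta+R/D^2),\qquad h''=\frac{\sin(\delta x/R)}{\delta x/R}\,G+O(D^{7/6}/R). \]
Recall that $|G|\le3$. If $\delta$ is small and $R$ is large, $h$ is therefore within $1/10$ of $\frac32\cos x+G$. Hence $h\ge1/10$ on a left-right crossing of $[0,R]^2$.

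With probability at least $1/2$ we have $\sup_{[0,R]^2}|F_1|\le a:=C\sqrt{\log R}$. Applying (G2) with the shift $10(a+t)h$ completes the proof.
\end{proof}

\subsection{Transfer to the sphere}
Let $\theta$ be the longitude and $z$ the Mercator coordinate, so that the sine of the latitude is $\tanh z$. The $L^2$-normalised harmonic $Y_{n,m}$ is $e^{im\theta}$ times a real function of $z$, which has the parity of $n-m$.

We need the size of $Y_{n,m}$ on the equator. Put $\beta_k=4^{-k}\binom{2k}k\asymp(k+1)^{-1/2}$. For $n\ge1$ and $0\le m\le n$, the classical values of the associated Legendre functions at $0$ give, at $z=0$,
\begin{align}
|Y_{n,m}|^2&=\tfrac{2n+1}{4\pi}\,\beta_{\frac{n-m}2}\beta_{\frac{n+m}2}\asymp n^{1/2}(n-m+1)^{-1/2}&&(n-m\text{ even}),\label{e:even}\\
|\partial_zY_{n,m}|^2&=\tfrac{2n+1}{4\pi}(n^2-m^2)\,\beta_{\frac{n-m-1}2}\beta_{\frac{n+m-1}2}\asymp n^{3/2}(n-m)^{1/2}&&(n-m\text{ odd}).\label{e:odd}
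\end{align}

\begin{proof}[Proof of Proposition \ref{p:bar}]
Let $\delta<1/13$ be a small absolute constant, and let $L_0$ be large in terms of $\delta$.

\textbf{Case $L\le L_0$.} Here $\eta\asymp\ell$ and $\Lambda\asymp1$. Let $h$ be the average, over the positive even degrees $n$ in the window, of the zonal harmonics normalised to equal $1$ on the equator. By \eqref{e:even}, $\|h\|_{L^2}^2\le C/\ell$. So $\|h\|_H^2\le C\ell$, and we take $\gamma$ to be the equator.

\textbf{Case $L>L_0$.} Let $J$ be the set of the $\lceil\eta/2\rceil$ degrees in the window that have the parity of $\ell$. Let $\mu$ be the largest integer such that
\[ \mu\le\min J,\qquad\mu\equiv2\ell+2\pmod4 . \]
Then $\mu$ is even, $\mu\asymp\ell$, and $0\le n-\mu\le\eta+2$ for $n\in J$. Choose an even integer $\nu$ such that $D=2\pi\mu/\nu$ lies in $[\delta\Lambda/2,\delta\Lambda]$, and apply Proposition \ref{p:model} with this $D$.

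Use the coordinates $x=\mu\theta$ and $y=\mu z$. A multiple of $Y_{n,m}$ has the form $e^{im\theta}V(y)$, where
\begin{equation}\label{e:ode}
V''+\Big(\frac{n(n+1)}{\mu^2}\sech^2(y/\mu)-\frac{m^2}{\mu^2}\Big)V=0 .
\end{equation}
Below we consider only $|y|\le13D\le\Lambda$, where $\sech^2(y/\mu)=1+O(1/\ell)$.

\emph{The beams.} Put $m_j=\mu\xi_j=\mu/2+j\nu$. This is an integer, and $n-m_j$ is odd for every $n\in J$. For $j$ with $c_j\ne0$, let $e^{im_j\theta}V_{n,j}(y)$ be the multiple of $Y_{n,m_j}$ with $V_{n,j}(0)=0$ and $V'_{n,j}(0)=\kappa(\xi_j)$. Since $0.4\mu\le m_j\le0.6\mu$, its $L^2$ norm is $O(1)$ by \eqref{e:odd}.

The bracket in \eqref{e:ode} equals $\kappa(\xi_j)^2+O(1/L)$. Variation of constants and Gr\"onwall's inequality give $V_{n,j}(y)=\sin(\kappa(\xi_j)y)+O(\Lambda/L)$. Define
\[ h''=\re\sum_j2ic_j\,\frac1{|J|}\sum_{n\in J}e^{im_j\theta}V_{n,j}(y)\in H . \]
By \eqref{e:coef}, on $\Sigma$ we have $|h''-G|\le C\Lambda^{7/6}/L\le CL^{-1/8}\le1/10$. By orthogonality,
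\[ \|h''\|_H^2\le\frac{CN}{|J|}\sum_j|c_j|^2\le C\ell\Lambda^{-1/3}. \]

\emph{The main wave.} Put $\eta'=\lfloor(\ell+1)/\Lambda^2\rfloor\in[1,\eta]$, and let $J'$ consist of the $\lceil\eta'/2\rceil$ smallest elements of $J$. For $m=\mu$ and $n\in J'$, the bracket in \eqref{e:ode} is $O(\eta'/\ell)=O(\Lambda^{-2})$.

Suppose that $\ell$ is even. Then $n-\mu$ is even. Let $e^{i\mu\theta}V_n(y)$ be the multiple of $Y_{n,\mu}$ with $V_n(0)=3/2$ and $V_n'(0)=0$. By \eqref{e:ode}, $V_n=\frac32+O(\delta^2)$. By \eqref{e:even}, its squared $L^2$ norm is at most $C(\eta'/\ell)^{1/2}$.

Suppose that $\ell$ is odd. Then $n-\mu$ is odd, and we normalise by $V_n(0)=0$ and $V_n'(0)=0.13/D$. Now $V_n(y)=0.13\,(y/D)(1+O(\delta^2))$. By \eqref{e:odd}, the squared $L^2$ norm is at most $CD^{-2}\ell^{1/2}(n-\mu)^{-1/2}$.

In both cases let $a=|J'|^{-1}\sum_{n\in J'}V_n$, and $h'=a(y)\cos x\in H$. If $\delta$ is small, $a$ takes values in $[\frac54,\frac74]$ on $[10D,13D]$. Orthogonality bounds $\|h'\|_{L^2}^2$ by $C(\eta'\ell)^{-1/2}$ in the even case, and by $CD^{-2}\ell^{1/2}(\eta')^{-3/2}$ in the odd case. Since $\eta'\asymp\ell/\Lambda^2$ and $D\asymp\Lambda$, both bounds are $O(\Lambda/\ell)$. Using $\Lambda^{4/3}\le L$, we get
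\[ \|h'\|_H^2\le C\eta\Lambda\le C\ell\Lambda^{-1/3}. \]

\emph{Conclusion.} Let $h=h'+h''$. By Proposition \ref{p:model}, $h\ge1/10$ on each meridian segment $\{\theta=2\pi n/\mu,\ 10D\le y\le13D\}$, and on an arc from each such segment to the next. As $n$ runs from $0$ to $\mu$, these contain the required closed curve.
\end{proof}

\begin{thebibliography}{MRV}

\bibitem[AP]{AP} S. Andres and A. Pr\'evost, \emph{First passage percolation with long-range correlations and applications to random Schr\"odinger operators}, arXiv:2112.12096.

\bibitem[Fa]{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem[GT]{GT} J.-B. Gou\'er\'e and M. Th\'eret, \emph{Positivity of the time constant in a continuous model of first passage percolation}, arXiv:1610.05901.

\bibitem[Ma]{Ma} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

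\bibitem[Mu]{Mu} S. Muirhead, \emph{A sprinkled decoupling inequality for Gaussian processes and applications}, arXiv:2302.06309.

\bibitem[MRV]{MRV} S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by L. K\"ohler-Schindler, \emph{The phase transition for planar Gaussian percolation models without FKG}, Ann. Probab. 51 (2023); arXiv:2010.11770.

\bibitem[MS]{MS} S. Muirhead and F. Severo, \emph{Percolation of strongly correlated Gaussian fields I. Decay of subcritical connection probabilities}, arXiv:2206.10723.

\bibitem[MW]{MW} S. Muirhead and I. Wigman, \emph{The giant component of excursion sets of spherical Gaussian ensembles: existence, uniqueness, and volume concentration}, Probab. Theory Related Fields (2025), doi:10.1007/s00440-025-01367-8. Statement numbers refer to arXiv:2406.09659.

\bibitem[MW2]{MW2} S. Muirhead and I. Wigman, \emph{Sign-balance of random Laplace eigenfunctions}, arXiv:2604.22567.

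\bibitem[NS]{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem[Ro]{Ro} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. 48 (2014), 139--145.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem[Wi]{Wi} R. L. Wilder, \emph{Topology of Manifolds}, American Mathematical Society, 1949.

\bibitem[Wu]{Wu} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.

\bibitem[ZZ]{ZZ} Y. Zhao and Y. Zhao, \emph{An improved weighted broad $L^2$ estimate in $\R^2$}, arXiv:2611.21374.

\end{thebibliography}

\end{document}
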